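\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xvec}{\mathbf{x}}
\newcommand{\nuvec}{{\boldsymbol\nu}}
\newcommand{\schurS}{\mathrm{s}}
\newcommand{\elementaryE}{\mathrm{e}}
\newcommand{\macdonaldE}{\mathrm{E}}
\newcommand{\LLT}{\mathrm{LLT}}
\newcommand{\SSYT}{\mathrm{SSYT}}
\newcommand{\COF}{\mathrm{COF}}
\newcommand{\Sets}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\mininv}{mininv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\leg}{leg}

\title{Lattice paths, vertical-strip LLT polynomials and cyclic sieving}
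\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexandersson and Uhlin expanded a family of vertical-strip LLT polynomials in the
Schur basis using a charge statistic. We give a short bijective proof of their formula.
Each pair of neighboring strips determines a lattice path. The inversions count the
excursions of these paths, the charge adds up their heights, and a cut-and-paste
bijection turns the first statistic into the second. The only result we quote is the
dual RSK correspondence.

The same paths give a short proof of their cyclic sieving theorem for
coinversion-free fillings, in its refined and skew forms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

LLT polynomials, introduced by A.~Lascoux, B.~Leclerc and J.-Y.~Thibon~\cite{LLT97},
are $q$-analogues of products of skew Schur functions.
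P.~Alexandersson and J.~Uhlin~\cite{AU} found a combinatorial Schur expansion for a
family of them, indexed by skew shapes with short columns.
They reached it through specialized Macdonald polynomials, for which they also
established cyclic sieving. In this article we prove both results directly from the definitions.

\subsection{Main results}

Our main goal is a simple proof of the following theorem.
The notation is explained in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Thm.~1]{AU}}]\label{thm:main}
Suppose that every column of the skew shape $\lambda/\mu$ has at most two boxes.
Put $\alpha_i=\lambda_i-\mu_i$, and let $\nuvec$ be the tuple of vertical strips
$1^{\lambda_i}/1^{\mu_i}$. Then
\[
\LLT_\nuvec(\xvec;q)=q^{\mininv(\nuvec)}
\sum_{\rho\vdash|\lambda/\mu|}\schurS_{\rho'}(\xvec)
\sum_{T\in\SSYT(\rho,\alpha)}q^{\charge_\mu(T)}.
\]
\end{theorem}

The proof in \cite{AU} first expands a skew specialized Macdonald polynomial in the
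Schur basis, using the equality of major index and charge and the Knuth invariance of charge.
It then identifies this polynomial with $\LLT_\nuvec$ up to a power of $q$. That step rests on
J.~Bandlow's $q,t$-symmetry for skew Macdonald polynomials~\cite{Ban07} and on a skew
version of the LLT expansion of J.~Haglund, M.~Haiman and N.~Loehr~\cite{HHL05}.
Later, F.~Tom~\cite{Tom20} treated the larger class of triangle-free LLT polynomials
by means of weighted graphs and linear recurrences.

We need neither Macdonald polynomials nor recurrences, and we assume no property of charge.
The proof consists of three observations about the lattice paths traced by neighboring strips.
\begin{enumerate}
\item Up to a constant, $\inv$ is the number of excursions above the axis.
\item The paths can be rearranged, one at a time, so that the number of excursions becomes the height.
\item RSK preserves the heights, and their sum is $\charge_\mu$.
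\end{enumerate}
We do not consider the other shapes in Tom's class.

Two of the lemmas also yield the cyclic sieving theorems of \cite{AU}, which we state as one identity.
Here $\phi$ rotates each block of $n$ columns of a filling.

\begin{theorem}[{See \cite[Sec.~3, 4 and 5.2]{AU}}]\label{thm:csp}
Let $\lambda/\mu$ be any skew shape and $\xi$ a primitive $n$th root of unity.
For all $d\in\mathbb Z$ and $m\ge1$,
\[
\macdonaldE_{n\lambda/n\mu}(x_1,\dotsc,x_m;\xi^d,0)=
\sum_{\substack{F\in\COF(n\lambda/n\mu,\,m)\\ \phi^d(F)=F}}\xvec^F .
\]
\end{theorem}

Setting every $x_t=1$ gives the cyclic sieving phenomenon in the sense of \cite{RSW04},
and comparing coefficients gives its refinement by content.
The proofs in \cite{AU} quote the values of Hall--Littlewood functions at roots of
unity~\cite{LLT94} and a theorem of B.~Rhoades~\cite{Rho10}.
F.~Descouens~\cite{Des07} obtained the rectangular case of those values from rigged configurations.
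We obtain what is needed by rotating the alphabet once.

Several of our ingredients have earlier sources.
RSK is applied to tuples of sets as in \cite{AS17,AU}.
Lemma~\ref{lem:parking} is a form of the winding rule of A.~Nakayashiki and
Y.~Yamada~\cite{NY97}; see also \cite{Uhl19,MV24}.
A cocharge built from two-letter statistics, as in Proposition~\ref{prop:charge},
appears in \cite{Tom20}.
The count in Lemma~\ref{lem:inv} is close to the inversion statistic of \cite{SSW03},
and Lemma~\ref{lem:paths} is a first-passage argument of the classical kind,
see \cite[Ch.~III]{Fel68}.
Proposition~\ref{prop:bijection} takes the place of the one coefficient of Bandlow's
symmetry that is used in \cite{AU}.
The effect of rotating the alphabet on the major index is familiar from \cite[Sec.~4.1]{HHL08}.

Section~\ref{sec:prelim} contains the definitions and two general lemmas.
We compute the charge in Section~\ref{sec:charge} and complete the proof of
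Theorem~\ref{thm:main} in Section~\ref{sec:llt}.
Section~\ref{sec:csp}, which depends only on Section~\ref{sec:prelim}, proves Theorem~\ref{thm:csp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tableaux and tuples of sets}

We use English notation and write $\lambda'$ for the conjugate of $\lambda$.
The set of semistandard tableaux of shape $\rho$ and content $\alpha$ is $\SSYT(\rho,\alpha)$.
A statistic on words is applied to a tableau through its reading word, which lists the
rows from bottom to top, each from left to right.

We work in the variables $\xvec=(x_1,\dotsc,x_m)$ and write $[t]=\{1,\dotsc,t\}$.
For a weak composition $\alpha=(\alpha_1,\dotsc,\alpha_\ell)$, let $\Sets(\alpha)$ be
the set of tuples $S=(S_1,\dotsc,S_\ell)$ with $S_i\subseteq[m]$ and $|S_i|=\alpha_i$.
Put $\xvec^S=\prod_i\prod_{t\in S_i}x_t$.

\subsection{Vertical-strip LLT polynomials}

Let $\lambda/\mu$ have $\ell$ rows, and let $\alpha$ and $\nuvec$ be as in
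Theorem~\ref{thm:main}. The $i$th strip occupies the rows $\mu_i+1,\dotsc,\lambda_i$.
A semistandard filling of $\nuvec$ is the same as a tuple $S\in\Sets(\alpha)$, with
$S_i$ placed in the $i$th strip so that entries increase with the row number.
Let $S_i(r)$ be the entry in row $r$.

\begin{definition}[See \cite{HHL05,AU}]
An \emph{inversion} of $S$ is a pair of entries in strips $i<j$ of the form
\[
S_i(r)>S_j(r)\qquad\text{or}\qquad S_j(r+1)>S_i(r).
\]
With $\inv(S)$ the number of inversions,
$\LLT_\nuvec(\xvec;q)=\sum_{S\in\Sets(\alpha)}q^{\inv(S)}\xvec^S$.
The least number of inversions of any filling of $\nuvec$ is $\mininv(\nuvec)$.
\end{definition}

\subsection{Charge}

\begin{definition}[See \cite{LS78,AU}]
A word whose content is a partition $\lambda$ is split into \emph{standard subwords},
chosen in the order $k=1,\dotsc,\lambda_1$.
The $k$th subword first takes the rightmost unused $1$.
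Then, for $i=1,\dotsc,\lambda'_k-1$, it steps from its letter $i$ to the nearest unused
$i+1$ on the left. If there is none, it takes the rightmost unused $i+1$; this step
\emph{wraps} and has weight $\lambda'_k-i$.
The \emph{charge} of the word is the total weight of the steps that wrap.

For a word $w$ of content $\lambda-\mu$, the \emph{postfix charge} is
\[
\charge_\mu(w)=\charge(w\cdot\ell^{\mu_\ell}\dotsm2^{\mu_2}1^{\mu_1}).
\]
\end{definition}

Wraps are counted by the following lemma.

\begin{lemma}\label{lem:parking}
Equally many cars and spots are placed at distinct points of a line.
In some order, each car takes the nearest free spot to its left or, if there is none,
wraps and takes the rightmost free spot. The number of cars that wrap is the maximum,
over all cuts of the line, of
\[
\#\{\text{spots right of the cut}\}-\#\{\text{cars starting right of the cut}\}.
\]
\end{lemma}

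\begin{proof}
The displayed difference is the number of cars that move from the left side of the cut
to the right side, minus the number that move the other way.
A car moves right only if it wraps, so the difference is at most the number of wraps.
Now cut just left of the spot that is taken last.
Since this spot is always available, a car starting on the right side stays there without wrapping,
and every car that wraps ends on the right side. Hence equality holds for this cut.
\end{proof}

\subsection{RSK}

We quote the dual RSK correspondence in the following form, see \cite{Knu70} and
\cite[Sec.~2.1 and App.~A.4]{Ful97}.
Row insertion of the concatenation gives a bijection from $m$-tuples of strictly decreasing
words to pairs $(P,Q)$ of the same shape such that $P$ and the transpose of $Q$ are
semistandard and $Q$ has entries in $[m]$.
The content of $Q$ lists the lengths of the $m$ words.
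The reading word of $P$ is obtained from the concatenation by the Knuth moves
\[
yzx\leftrightarrow yxz\quad(x<y\le z),\qquad xzy\leftrightarrow zxy\quad(x\le y<z).
\]

The \emph{$i$-excess} of a word is its number of letters $i+1$ minus its number of letters $i$.
Let $\eps_i(w)$ be the largest $i$-excess of a suffix of $w$, the empty suffix included.
For $S\in\Sets(\alpha)$, put
\[
\eps_i(S)=\max_{0\le t\le m}\bigl(|S_{i+1}\cap[t]|-|S_i\cap[t]|\bigr).
\]

\begin{lemma}\label{lem:rsk}
For every function $f$,
\[
\sum_{S\in\Sets(\alpha)}f\bigl(\eps_1(S),\dotsc,\eps_{\ell-1}(S)\bigr)\xvec^S
=\sum_\rho\schurS_{\rho'}(\xvec)\sum_{T\in\SSYT(\rho,\alpha)}
f\bigl(\eps_1(T),\dotsc,\eps_{\ell-1}(T)\bigr).
\]
\end{lemma}

\begin{proof}
Let $u_t$ list the indices $i$ with $t\in S_i$ in decreasing order, and let $w=u_m\dotsm u_1$.
The suffix $u_t\dotsm u_1$ has $i$-excess $|S_{i+1}\cap[t]|-|S_i\cap[t]|$.
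A suffix that starts inside $u_t$ cannot exceed both this one and $u_{t-1}\dotsm u_1$,
because $u_t$ is decreasing. Thus $\eps_i(w)=\eps_i(S)$.

A Knuth move changes the subword on the letters $i,i+1$ only if $x=i$ and $z=i+1$.
Writing $1,2$ for $i,i+1$, it is then $221\leftrightarrow212$ or $121\leftrightarrow211$.
The largest excess of a suffix is $1$ on both sides of the first move and $0$ on both sides of the second.
So Knuth moves preserve $\eps_i$, and RSK sends $(u_m,\dotsc,u_1)$ to a pair $(P,Q)$ in which
$P$ has content $\alpha$ and $\eps_i(P)=\eps_i(S)$.
For fixed $P$ of shape $\rho$, summing $\xvec^S$ over all $Q$ gives
$\schurS_{\rho'}(x_m,\dotsc,x_1)=\schurS_{\rho'}(\xvec)$.
\end{proof}

\section{Postfix charge for shapes with short columns}\label{sec:charge}

In this section and the next, $\lambda/\mu$ satisfies the hypothesis of
Theorem~\ref{thm:main}. It can be written in two equivalent ways:
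\[
\lambda'_k\le\mu'_k+2\ \text{ for all }k,\qquad\qquad
\lambda_{i+2}\le\mu_i\ \text{ for all }i.
\]

\begin{proposition}\label{prop:charge}
For every word $w$ of content $\alpha=\lambda-\mu$,
\[
\charge_\mu(w)=\sum_{i=1}^{\ell-1}\max\bigl(0,\ \eps_i(w)-\mu_i+\mu_{i+1}\bigr).
\]
\end{proposition}

\begin{proof}
Let $v=w\cdot\ell^{\mu_\ell}\dotsm1^{\mu_1}$.
We claim that for $i\le\min(\mu'_k+1,\lambda'_k)$, the $k$th standard subword of $v$
takes the $k$th letter $i$ from the right, and reaches it without wrapping.
Use induction on $k$ and then on $i$.
The earlier subwords have taken the $k-1$ rightmost letters $i$, which settles $i=1$.
If $i>1$, then $k\le\mu_{i-1}$, so the letter $i-1$ just taken lies in the postfix.
All letters $i$ are to its left, and the claim follows.

Since $\lambda'_k\le\mu'_k+2$, the claim covers all letters of each subword except possibly the last.
Therefore only last steps can wrap. These have weight $1$, so $\charge(v)$ is the number of wraps.
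Moreover, the steps from $i$ to $i+1$, made by the subwords $k=1,\dotsc,\lambda_{i+1}$,
start at the $\lambda_{i+1}$ rightmost letters $i$.

Apply Lemma~\ref{lem:parking} with these letters as cars and the letters $i+1$ as spots.
In a suffix of $v$, the number of spots minus the number of cars is the $i$-excess,
unless the suffix contains an $i$ that is not a car.
In that case it contains all the cars, and both numbers are at most $0$.
So exactly $\eps_i(v)$ of the steps from $i$ wrap.
Finally, every suffix of the postfix has $i$-excess at most $0$, and the whole postfix has
$i$-excess $\mu_{i+1}-\mu_i$. Hence $\eps_i(v)=\max(0,\eps_i(w)-\mu_i+\mu_{i+1})$.
\end{proof}

\section{Schur expansion of the LLT polynomials}\label{sec:llt}

We may assume that $m\ge\lambda_1$. For $S\in\Sets(\alpha)$ and $0\le t\le m$, define
\[
\kappa_i(t)=\mu_i+|S_i\cap[t]|\qquad\text{and}\qquad y_i(t)=\kappa_{i+1}(t)-\kappa_i(t).
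\]
Thus $\mu_i\le\kappa_i(t)\le\lambda_i$, and $y_i$ is a lattice path from
$\mu_{i+1}-\mu_i\le0$ to $\lambda_{i+1}-\lambda_i\le0$.
Its $t$th step is up if $t\in S_{i+1}\setminus S_i$, down if $t\in S_i\setminus S_{i+1}$,
and flat otherwise.

For a path $y$, let $\exc(y)$ be the number of steps from level $1$ to level $0$,
and let $\hgt(y)=\max(0,\max_t y(t))$.
We call these the number of \emph{excursions} and the \emph{height}.
Both depend only on the positive part $\max(0,y)$. By definition,
\begin{equation}\label{eq:height}
\hgt(y_i)=\max\bigl(0,\ \eps_i(S)-\mu_i+\mu_{i+1}\bigr).
\end{equation}

\subsection{Inversions and excursions}

\begin{lemma}\label{lem:inv}
For every $S\in\Sets(\alpha)$, we have $\inv(S)=\mininv(\nuvec)+\sum_i\exc(y_i)$.
\end{lemma}

\begin{proof}
We count the inversions between an entry $t=S_i(r)$ and the later strips.
Since $r>\mu_i\ge\lambda_{i+2}$, only strip $i+1$ can be involved.
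From $\kappa_i(t-1)=r-1$ and $\kappa_i(t)=r$ we see that
\begin{itemize}
\item there is an inversion $t>S_{i+1}(r)$ if and only if $y_i(t-1)\ge1$;
\item there is an inversion $S_{i+1}(r+1)>t$ if and only if $r<\lambda_{i+1}$ and $y_i(t)\le0$.
\end{itemize}
If $r<\lambda_{i+1}$, at least one of these holds, because the $t$th step of $y_i$ is not up.
Both hold exactly when this step goes from $1$ to $0$.
If $r\ge\lambda_{i+1}$, the second fails and $y_i(t)\le0$, so the first holds exactly when the step goes from $1$ to $0$.
Every down step of $y_i$ comes from an entry of $S_i$, and so
\[
\inv(S)=\sum_{i=1}^{\ell-1}\max(0,\lambda_{i+1}-\mu_i-1)+\sum_{i=1}^{\ell-1}\exc(y_i).
\]
The filling $S_i(r)=r$ has $\kappa_{i+1}\le\kappa_i$ throughout, hence no excursions.
The first sum is therefore $\mininv(\nuvec)$.
\end{proof}

\subsection{From excursions to height}

\begin{lemma}\label{lem:paths}
Consider the paths with up steps $U$ and down steps $D$ that have a given length and given
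initial and final levels, both at most $0$.
There is a bijection $\psi$ on this set with $\hgt(\psi(y))=\exc(y)$.
It fixes the paths that are never positive, and it changes any other path only between its first and last visits to level $1$.
\end{lemma}

\begin{proof}
Call a path \emph{upper} (respectively \emph{lower}) if it ends at its initial level and never goes below
(respectively above) that level. Such paths may be empty. Let $k\ge1$.
Cutting at all steps between levels $0$ and $1$, a path with $k$ excursions is uniquely of the form
\[
X\;UP_1D\;N_1\;UP_2D\;N_2\dotsm N_{k-1}\;UP_kD\;Y,
\]
where the $P_j$ are upper, the $N_j$ are lower, and $X$ and $Y$ stay at levels at most $0$,
with $X$ ending and $Y$ starting at $0$.
Cutting at the first arrivals at levels $1,\dotsc,k$ and at the last departures from levels $k,\dotsc,1$,
a path of height $k$ is uniquely of the form
\[
X\;UM_1\;UM_2\dotsm UM_k\;D\;N_1D\;N_2D\dotsm N_{k-1}D\;Y,
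\]
with $X$, $Y$ and the $N_j$ as before and the $M_j$ lower.
Conversely, all such products have $k$ excursions and height $k$, respectively.
Let $\psi$ send the first path to the second, where $M_j$ is $P_j$ with $U$ and $D$ interchanged.
The initial part $XU$ and the final part $DY$ are unchanged.
\end{proof}

Define $\Phi_i\colon\Sets(\alpha)\to\Sets(\alpha)$ by applying $\psi$ to the non-flat steps of $y_i$,
while the flat steps stay where they are.
In other words, $\Phi_i$ redistributes the elements that lie in exactly one of $S_i$ and $S_{i+1}$:
the new up steps go to $S_{i+1}$ and the new down steps go to $S_i$.
It keeps $S_i\cap S_{i+1}$, $S_i\cup S_{i+1}$, the sizes and all the other sets.
So $\Phi_i$ is a bijection that preserves $\xvec^S$.

\begin{proposition}\label{prop:bijection}
We have
\[
\sum_{S\in\Sets(\alpha)}q^{\sum_i\exc(y_i)}\xvec^S=\sum_{S\in\Sets(\alpha)}q^{\sum_i\hgt(y_i)}\xvec^S.
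\]
\end{proposition}

\begin{proof}
We show that $\Phi_i$ does not change the positive part of $y_j$ for $j\ne i$.
Only $j=i\pm1$ needs an argument, and we may assume that $y_i$ is positive somewhere.
Let $a$ and $b$ be the first and last times with $y_i=1$.
By Lemma~\ref{lem:paths}, $\Phi_i$ changes $\kappa_i(t)$ and $\kappa_{i+1}(t)$ only for $a<t<b$.
For such $t$, both before and after applying $\Phi_i$,
\begin{align*}
\kappa_{i+1}(t)&\ge\kappa_{i+1}(a)>\kappa_i(a)\ge\mu_i\ge\lambda_{i+2}\ge\kappa_{i+2}(t),\\
\kappa_i(t)&\le\kappa_i(b)<\kappa_{i+1}(b)\le\lambda_{i+1}\le\mu_{i-1}\le\kappa_{i-1}(t),
\end{align*}
where the first line applies if $i+2\le\ell$ and the second if $i\ge2$.
Thus $y_{i+1}$ and $y_{i-1}$ change only where they are, and remain, negative.

It follows that $\Phi_{\ell-1}\circ\dotsb\circ\Phi_1$ turns $\exc(y_i)$ into $\hgt(y_i)$ for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
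By Lemma~\ref{lem:inv} and Proposition~\ref{prop:bijection},
\[
q^{-\mininv(\nuvec)}\LLT_\nuvec(\xvec;q)=\sum_{S\in\Sets(\alpha)}q^{\sum_i\hgt(y_i)}\xvec^S.
\]
By \eqref{eq:height} and Lemma~\ref{lem:rsk}, this equals
\[
\sum_\rho\schurS_{\rho'}(\xvec)\sum_{T\in\SSYT(\rho,\alpha)}q^{\sum_i\max(0,\,\eps_i(T)-\mu_i+\mu_{i+1})},
\]
and the exponent is $\charge_\mu(T)$ by Proposition~\ref{prop:charge}.
\end{proof}

\begin{example}
Take $\lambda/\mu=4431/31$, so that $\mininv(\nuvec)=1$.
The filling $S=(\{7\},\{3,5,6\},\{1,2,4\},\{8\})$ has four inversions, and its paths
$y_1,y_2,y_3$ have $1$, $2$ and $0$ excursions.
The maps $\Phi_1$ and $\Phi_3$ have no effect here, while $\Phi_2$ replaces $UUDUDD$ by $UUUDDD$.
The result is $(\{7\},\{4,5,6\},\{1,2,3\},\{8\})$, whose paths have heights $1$, $2$ and $0$.
Its word $41222333$ inserts to the tableau with rows $1222333$ and $4$,
and indeed $\charge(41222333\cdot2111)=3$.
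\end{example}

\section{Cyclic sieving on coinversion-free fillings}\label{sec:csp}

Now let $\lambda/\mu$ be arbitrary. Written out with inequalities, the definitions of \cite{AU} are as follows.

\begin{definition}
A filling $F\colon\lambda/\mu\to[m]$ is \emph{coinversion-free} if
\[
c<b\le a,\qquad b\le a<c\qquad\text{or}\qquad a<c<b
\]
whenever $b$ is an entry, $c$ is an entry lower in the same column, and $a$ is the entry
immediately left of $b$ (or $\infty$ if there is none).
The set of these fillings is $\COF(\lambda/\mu,m)$.
The box of $b$ is a \emph{descent} if $a<b$, and its \emph{leg} is the number of boxes to its right.
With $\maj(F)$ the sum of $\leg+1$ over the descents and $\xvec^F$ the product of $x_t$ over all entries $t$,
\[
\macdonaldE_{\lambda/\mu}(\xvec;q,0)=\sum_{F\in\COF(\lambda/\mu,m)}q^{\maj(F)}\xvec^F.
\]
\end{definition}

The condition says that, going down a column, $b$ is the largest remaining entry that is at most $a$,
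or the largest remaining entry if all of them exceed $a$.
Hence each choice of column sets of the right sizes comes from exactly one coinversion-free filling.
In $n\lambda/n\mu$, every column of $\lambda/\mu$ is repeated $n$ times,
and $\phi$ shifts the column sets cyclically by one step within each such block.

\begin{lemma}\label{lem:root}
If $\zeta$ is a primitive $r$th root of unity, then
\[
\sum_{S\in\Sets(k^r)}\zeta^{\sum_{i=1}^{r-1}i\,\eps_i(S)}\xvec^S=\elementaryE_k(x_1^r,\dotsc,x_m^r),
\]
where $k^r=(k,\dotsc,k)$ and $\elementaryE_k$ is the elementary symmetric polynomial.
\end{lemma}

\begin{proof}
Let $g(\beta)$ be the coefficient of $\xvec^\beta$ on the left.
By Lemma~\ref{lem:rsk}, it is a symmetric function of $\beta_1,\dotsc,\beta_m$.
Rotate the alphabet, replacing $1$ by $m$ and every other $t$ by $t-1$.
The path $t\mapsto|S_{i+1}\cap[t]|-|S_i\cap[t]|$ starts and ends at $0$, and the rotation moves its first step to the end.
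So $\eps_i$ changes by $c_i-c_{i+1}$, where $c_i=|S_i\cap\{1\}|$.
If $\xvec^S=\xvec^\beta$, the exponent of $\zeta$ thus changes by
\[
\sum_{i=1}^{r-1}i(c_i-c_{i+1})=\beta_1-rc_r.
\]
Therefore $g(\beta)=g(\beta_2,\dotsc,\beta_m,\beta_1)=\zeta^{\beta_1}g(\beta)$.
By symmetry, $g(\beta)=0$ unless every $\beta_t$ is divisible by $r$.
In the remaining case each $t$ lies in all of the sets or in none.
Then $S_1=\dotsb=S_r$, and all $\eps_i(S)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Let $r$ be the order of $\zeta=\xi^d$.
A filling is fixed by $\phi^d$ exactly when its column sets have period $n/r$ in each block.
The right side of the theorem is therefore
\begin{equation}\label{eq:product}
\prod_{j}\elementaryE_{\lambda'_j-\mu'_j}(x_1^r,\dotsc,x_m^r)^{n/r}.
\end{equation}

For the left side, split each block into $n/r$ groups of $r$ consecutive columns.
Let $S_1,\dotsc,S_r$ be the column sets of one group, numbered from \emph{right to left}.
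Every row ends in a column whose index is a multiple of $r$, so each box in the column of $S_i$ has
$\leg+1\equiv i\pmod r$. In particular, descents in the column of $S_r$ do not affect $\zeta^{\maj}$.

For $i<r$, list the elements of $S_i$ as spots and those of $S_{i+1}$ as cars, in increasing order,
with a spot before a car of the same value.
The rule for filling the column of $S_i$ is then the rule of Lemma~\ref{lem:parking}, and the descents are the wraps.
As there are equally many cars and spots, the number of wraps is the largest surplus of cars
over spots to the left of a cut, which is $\eps_i(S)$.

So $\zeta^{\maj(F)}$ is the product over all groups of $\zeta^{\sum_i i\,\eps_i(S)}$.
The column sets are chosen independently, and Lemma~\ref{lem:root} shows that the left side is also \eqref{eq:product}.
\end{proof}

At $x_1=\dotsb=x_m=1$, the product \eqref{eq:product} counts the coinversion-free fillings of
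$\frac nr\lambda/\frac nr\mu$. This is the Lyndon-like property stated in \cite{AU}.

\end{document}
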